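\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\dist}{dist}

\title{Shrinking targets without Borel--Cantelli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive the Ghosh--Kelmer lower bound for the critical exponent of a shrinking target problem by integrating a single pointwise inequality. The argument needs large volume only along a sequence of balls, so the bound holds with the upper growth exponent of the group in place of the lower one.
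\end{abstract}

\maketitle

\section{Introduction}
Consider a measure preserving action of a group $H$ on a probability space $(X,\mu)$, together with a nested family of small subsets of $X$. Ghosh and Kelmer \cite{GK} showed that a rate in the mean ergodic theorem forces typical orbits to keep visiting these sets, provided that they do not shrink too quickly. The purpose of this note is to give a shorter proof of their theorem. It rests on the observation that the exceptional points can be described by sets that do not depend on the radius of the ball over which one averages. Each radius then gives an upper bound for the measure of one and the same set, and nothing has to be summed.

\subsection{The shrinking target problem}
Throughout, $H$ is a locally compact second countable group with Haar measure $m$, and the action $(x,h)\mapsto xh$ is measurable. We write $F\ll G$ when $F\leq cG$ for a constant $c>0$, and $F\asymp G$ when $F\ll G\ll F$. By a norm on $H$ we only mean a measurable function $\norm{\cdot}:H\to[0,\infty)$ whose balls $H_t=\{h:\norm{h}\leq t\}$ have finite measure, and a set is called bounded if it lies in some ball. As in \cite{GK}, let $d_H^-\leq d_H^+$ be exponents such that, for every $\epsilon>0$ and all large $t$,
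\begin{equation}\label{e:growth}
t^{d_H^--\epsilon}\ll_\epsilon m(H_t)\ll_\epsilon t^{d_H^++\epsilon}.
\end{equation}
The smallest admissible value of $d_H^+$ is
$$\bar d_H=\limsup_{t\to\infty}\frac{\log m(H_t)}{\log t}\ \geq\ d_H^-.$$

The targets are measurable sets $A_t\subseteq X$, $t\geq 1$, which decrease with $t$ and satisfy $\mu(A_t)\asymp 1/t$. We put $A_t=A_1$ for $t<1$. The \emph{critical exponent} of a point $x\in X$ is
$$\alpha(x)=\inf\big\{\eta\geq 0:\ \{h\in H: xh\in A_{\norm{h}^\eta}\}\text{ is bounded}\big\},$$
with $\inf\emptyset=\infty$. When $\alpha(x)$ is almost everywhere constant, its value is denoted by $\alpha_{H,A}$.

\subsection{The mean ergodic theorem}
Define the ball averages
$$\pi_tf(x)=\frac{1}{m(H_t)}\int_{H_t}f(xh)\,dm(h).$$
An \emph{effective mean ergodic theorem with exponent} $\kappa>0$ is the assertion that, for some constant $C$, all large $t$, and all $f\in L^2(X)$,
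\begin{equation}\label{e:met}
\Big\|\pi_tf-\int_Xf\,d\mu\Big\|_2\leq C\,m(H_t)^{-\kappa}\norm{f}_2 .
\end{equation}
Many actions of semisimple groups have this property; see \cite{GN,GGN1}.

\begin{thm}\label{t:main}
If \eqref{e:met} holds, then $\alpha(x)\geq 2\kappa\bar d_H$ for almost every $x\in X$. In particular $\alpha_{H,A}\geq 2\kappa d_H^-$.
\end{thm}

The second assertion is \cite[Theorem 1]{GK}. Two routes from \eqref{e:met} to statements of this kind appear in the literature. Both apply \eqref{e:met} to the indicator function of a target, and we do the same.

The route taken in \cite{GK}, which goes back to Ghosh, Gorodnik and Nevo \cite{GGN1} (see also \cite[Proposition 2.1]{GGN2}), begins with a Chebyshev bound for the set of $x$ such that $xH_T$ misses a target. One sums this bound over dyadic radii, applies the Borel--Cantelli lemma, and fills in the intermediate radii by monotonicity. Chebyshev and Borel--Cantelli are combined in the same way in the recent work of Judge and Southerland \cite[\S2]{JS}. To reach Theorem \ref{t:main} one must still rule out that all the hits obtained come from a bounded part of $H$.

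The second route is closer to ours. It was used for flows by Kelmer \cite[Theorem 1]{K} and by Dowdall and Work \cite[Theorem 1.1(3)]{DW}; see also Kelmer and Oh \cite[\S4]{KO}. There the averages of the normalized indicator functions are shown to tend to $1$ in $L^2$, and an almost everywhere convergent subsequence is extracted, a step whose standard proof is again a summation argument. The hits are then unbounded because the time spent in the target tends to infinity. In our setting this last step needs $m(H_T)\mu(A_{T^\eta})$ to be unbounded for $\eta<2\kappa\bar d_H$, which is guaranteed only when $\kappa\leq 1/2$. (In that range this route would also give the exponent $\bar d_H$.)

We keep the normalized indicator function from the second route, but prove no pointwise convergence. What is new is to estimate the exceptional set directly, using one radius at a time and charging the bounded part of $H$ by its share of the volume. This covers every $\kappa>0$ in one step. Apart from the hypothesis \eqref{e:met}, the proof uses only Tonelli's theorem and the inequality $\norm{\cdot}_1\leq\norm{\cdot}_2$.

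\begin{rem}
Both of the issues with unboundedness mentioned above do arise. Let $H=\R$ act on $X=\R/\Z$ by translation, with $\norm{h}=|h|$ and $A_t=[0,1/t]$. Here $\pi_t$ multiplies the $n$th Fourier coefficient by $\sin(2\pi nt)/(2\pi nt)$, so \eqref{e:met} holds with $\kappa=1$, while $\bar d_H=1$. The bounded piece of orbit $xH_1$ already meets every target, and for $1<\eta<2$ the time that $xH_T$ spends in $A_{T^\eta}$ tends to zero.
\end{rem}

\begin{rem}
For targets that are stable under small perturbations in $H$, Ghosh and Kelmer also give the upper bound $\alpha_{H,A}\leq d_H^+$. Whenever this bound applies and \eqref{e:met} holds for all $\kappa<1/2$, Theorem \ref{t:main} gives $\alpha_{H,A}=\bar d_H$, without their assumption that $d_H^-=d_H^+$.
\end{rem}

The argument of \cite{GK} also produces a hit at every large radius, and it is this statement that is applied there to the Oppenheim conjecture. It plays no part in our proof of Theorem \ref{t:main}, but it follows from the same inequality. Here we do use the dyadic summation of \cite{GK,GGN2}, and the only addition is that the hits avoid a prescribed ball.

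\begin{prop}\label{p:always}
Suppose that \eqref{e:met} holds, and let $0<\eta<2\kappa d_H^-$ and $R\geq1$. For almost every $x\in X$ and every sufficiently large $T$, some $h\in H_T\setminus H_R$ satisfies $xh\in A_{T^\eta}$.
\end{prop}

\subsection{Logarithm laws}
Suppose now that $X$ is a metric space, that $\mu$ is a Borel measure, and that for some point $o\in X$ we have $\mu\{x:\dist(x,o)>s\}\asymp e^{-s}$ for $s\geq0$. The depth reached by an orbit is measured by $\beta_t(x)=\sup_{h\in H_t}\dist(xh,o)$. Its growth was determined by Sullivan \cite{S} for geodesic flows on finite volume hyperbolic manifolds, and by Kleinbock and Margulis \cite{KM} for diagonalizable flows on homogeneous spaces. For general $H$, the reduction to shrinking targets used in \cite{GK} gives the following.

\begin{cor}\label{c:log}
If \eqref{e:met} holds, then for almost every $x\in X$
$$\limsup_{t\to\infty}\frac{\beta_t(x)}{\log t}\geq 2\kappa\bar d_H .$$
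\end{cor}

\section{Proofs}
We write $\mu^*$ for the outer measure associated to $\mu$, so that the exceptional sets below need not be measurable.

\subsection{Shrinking targets}
We start with the inequality announced in the abstract.

\begin{lem}\label{l:shell}
Let $R<T$, with \eqref{e:met} valid at $t=T$, and let $B\subseteq X$ have positive measure. If $E\subseteq X$ is such that $xh\notin B$ for all $x\in E$ and $h\in H_T\setminus H_R$, then
$$\mu^*(E)\leq \frac{C}{m(H_T)^{\kappa}\mu(B)^{1/2}}+\frac{m(H_R)}{m(H_T)}.$$
\end{lem}

\begin{proof}
Let $f=\mathbf 1_B/\mu(B)$, so that $\int f\,d\mu=1$ and $\norm{f}_2=\mu(B)^{-1/2}$. For $x\in E$ only $H_R$ contributes to $\pi_Tf(x)$. Hence, for all $x\in X$,
$$\mathbf 1_E(x)\leq |1-\pi_Tf(x)|+\frac{1}{m(H_T)}\int_{H_R}f(xh)\,dm(h).$$
The right hand side is measurable, so its integral bounds $\mu^*(E)$. The first term has integral at most $\norm{1-\pi_Tf}_2\leq C\,m(H_T)^{-\kappa}\mu(B)^{-1/2}$. The second has integral $m(H_R)/m(H_T)$, by Tonelli's theorem and the invariance of $\mu$.
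\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Since the targets decrease, a point with $\alpha(x)<2\kappa\bar d_H$ belongs to
$$E=\{x\in X:\ xh\notin A_{\norm{h}^\eta}\text{ whenever }\norm{h}>R\}$$
for some rational $\eta\in(0,2\kappa\bar d_H)$ and some integer $R\geq1$. It suffices to show that each of these countably many sets is null.

For $R<\norm{h}\leq T$ we have $A_{T^\eta}\subseteq A_{\norm{h}^\eta}$. Thus Lemma \ref{l:shell} applies to $E$ and $B=A_{T^\eta}$ for every large $T$, and gives
$$\mu^*(E)\ll\frac{T^{\eta/2}}{m(H_T)^{\kappa}}+\frac{m(H_R)}{m(H_T)}.$$
Fix $d$ with $\eta/(2\kappa)<d<\bar d_H$. There are arbitrarily large $T$ with $m(H_T)\geq T^d$, and along these both terms tend to zero. As $E$ does not depend on $T$, it is null.
\end{proof}

\begin{rem}
The lemma has a probabilistic reading. Choose $y\in B$ and $h\in H_T$ independently and uniformly, and set $x=yh^{-1}$. Then $xh\in B$ by construction, and $h\in H_R$ only with probability $m(H_R)/m(H_T)$. On the other hand $x$ has density $\pi_Tf$, so by \eqref{e:met} its law is close to $\mu$. This is analogous to planting a solution in a random constraint satisfaction problem, as in \cite{AC}.
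\end{rem}

With Theorem \ref{t:main} established, we turn to the uniform statement.

\begin{proof}[Proof of Proposition \ref{p:always}]
Fix $d$ with $\eta/(2\kappa)<d<d_H^-$. For large $k$, let $E_k$ be the set of $x$ for which $x(H_{2^k}\setminus H_R)$ misses $A_{2^{(k+1)\eta}}$. By Lemma \ref{l:shell} and \eqref{e:growth},
$$\mu^*(E_k)\ll 2^{-k(\kappa d-\eta/2)}+m(H_R)2^{-kd}.$$
This is summable, so almost every $x$ lies in only finitely many $E_k$. If $x\notin E_k$ and $2^k\leq T<2^{k+1}$, then some $h\in H_{2^k}\setminus H_R\subseteq H_T\setminus H_R$ has $xh\in A_{2^{(k+1)\eta}}\subseteq A_{T^\eta}$.
\end{proof}

\subsection{Logarithm laws}
It remains to apply the theorem to the complements of large balls.

\begin{proof}[Proof of Corollary \ref{c:log}]
Take $A_t=\{x:\dist(x,o)>\log t\}$. If $0\leq\eta<\alpha(x)$, there are elements $h$ of arbitrarily large norm $t=\norm{h}$ with $xh\in A_{t^\eta}$, and for these $\beta_t(x)>\eta\log t$. Hence $\limsup_{t\to\infty}\beta_t(x)/\log t\geq\alpha(x)$, and Theorem \ref{t:main} completes the proof.
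\end{proof}

\end{document}
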